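# Exact integral tests for Novikov-type criteria with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokol found the optimal coefficients in Novikov-type criteria for local martingales whose jumps are at least $a\ge-1$. We determine exactly how far the exponential moment can be relaxed at these coefficients. For $a>-1$, and for every mixture of the two quadratic variations, the answer is a Kolmogorov-type integral test with an explicit variance. For $a=-1$ it is a different test, on a logarithmic scale. We also obtain sharp improvements of the Lépingle–Mémin criteria.

## 1. Introduction

### 1.1 Notation

Let $M$ be a local martingale on a filtered space satisfying the usual conditions, with $M_0=0$ and $\Delta M\ge-1$. Write $M=M^c+M^d$, let $\mu$ be the jump measure and $\nu$ its compensator, and put $Z=\mathcal E(M)$. We say that $Z$ is *UI* if it is a uniformly integrable martingale, or equivalently if $EZ_\infty=1$. Standard stochastic calculus is used as in [4]. Set

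$$h(x)=(1+x)\log(1+x)-x,\qquad g(x)=\frac{h(x)}{1+x},$$

$$\alpha(x)=\frac{h(x)}{x^2}=\int_0^1\frac{1-s}{1+sx}\,ds,\qquad \beta(x)=\frac{\alpha(x)}{1+x},$$

with $h(-1)=\alpha(-1)=1$. The integral shows that $\alpha>0$ and $\alpha'<0$.

Let $\mathcal M_a$ be the class of $M$ whose nonzero jumps are at least $a$, and let $\mathcal M_a^d$ consist of its purely discontinuous members. For $\theta\in[0,1]$ define

$$A^{a,\theta}=\tfrac12\langle M^c\rangle+\theta\beta(a)[M^d]+(1-\theta)\alpha(a)\langle M^d\rangle,$$

$$L^\theta=\tfrac12\langle M^c\rangle+\theta\, g*\mu+(1-\theta)\,h*\nu .$$

Here $\langle M^d\rangle=x^2*\nu$ may be infinite, and terms with coefficient zero are omitted. On $\mathcal M_a$ we have $L^\theta\le A^{a,\theta}$. When $A$ is one of these processes, put

$$K(\varepsilon)=\varepsilon\log Ee^{(1-\varepsilon)A_\infty},\qquad 0<\varepsilon\le1 .$$

A condition is *sufficient on a class* if it makes $Z$ UI for every $M$ in the class, on every filtered space. The letter $C$ denotes constants that may change from line to line.

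### 1.2 Previously known results

* Lépingle and Mémin [9, Theorems III.1 and III.7] extended Novikov's criterion [10]. They showed that $Z$ is UI if $Ee^{L^0_\infty}<\infty$, or if $\Delta M>-1$ and $Ee^{L^1_\infty}<\infty$.
* Sokol [16] deduced that $E\exp A^{a,\theta}_\infty<\infty$ is sufficient on $\mathcal M_a$ for $\theta=0$, $a\ge-1$, and for $\theta=1$, $a>-1$. He proved that the coefficients cannot be reduced. Sufficiency for $a=-1$ is also in Protter and Shimbo [12].
* For $a=0$ and all $\theta\in[0,1]$, Sokol [17] showed that $\liminf_{\varepsilon\to0}K(\varepsilon)<\infty$ suffices. This extends Krylov's criterion [7] for continuous $M$.
* For continuous $M$, a lower function of Brownian motion may be subtracted in the exponent. See Kazamaki and Sekiguchi [6], Cherny and Shiryaev [1], and Ruf [13]. The history in [13] also describes Novikov's earlier results and Okada's corrections of order $\sqrt t$ [11].

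Other criteria with jumps [2, 5, 8] involve $M$ itself or an auxiliary process. They are of a different kind from ours, which depend only on the law of $A_\infty$. I know of no earlier exact threshold for such conditions in the presence of jumps.

### 1.3 New results

Define the positive continuous function

$$V_\theta(x)=\frac{\big((1-\theta)\log(1+x)+\theta\frac{x}{1+x}\big)^2}{g(x)}\quad(x>-1),\qquad V_\theta(0)=2 .$$

Fix $\theta\in[0,1]$ and $a>-1$. We treat three settings.

| Setting | Class $\mathcal C$ | $A$ | $v$ |
|---|---|---|---|
| (S1) | $\mathcal M_a$ | $A^{a,\theta}$ | $\min\{2,V_\theta(a)\}$ |
| (S2) | $\mathcal M_a^d$ | $A^{a,\theta}$ | $V_\theta(a)$ |
| (S3) | quasi-left-continuous $M$ with nonzero jumps in $D$ | $L^\theta$ | $\min_{D\cup\{0\}}V_\theta$ |

In (S3), $D$ is relatively closed in $(-1,\infty)$. We require $\inf D>-1$ if $\theta=0$, and $\sup D<\infty$ if $\theta=1$. For $0<\theta<1$ one may take $D=(-1,\infty)$. The minimum exists and is positive, because $V_\theta\to\infty$ at $-1$ when $\theta>0$, and at $\infty$ when $\theta<1$. Settings (S1) and (S2) allow jumps at predictable times.

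**Theorem 1.** *Consider any of the three settings.*

**(a)** *The condition*

$$\int_0^1\sqrt{1+K(\varepsilon)}\;e^{-2K(\varepsilon)/v}\,\frac{d\varepsilon}{\varepsilon}=\infty \tag{1}$$

*is sufficient on $\mathcal C$. The integrand is taken to be zero where $K=\infty$.*

**(b)** *Let $\psi(t)=\sqrt t\,\rho(t)$, where $\rho:[0,\infty)\to(0,\infty)$ is continuous and nondecreasing. Assume $\psi(t)=O(t^\gamma)$ as $t\to\infty$, for some $\gamma<1$. The following are equivalent:*

1. $\displaystyle\int_1^\infty\rho(t)\,e^{-\rho(t)^2/(2v)}\,\frac{dt}t=\infty$.
2. *The condition $P(A_\infty>t)=O(e^{-t+\psi(t)})$ is sufficient on $\mathcal C$.*
3. *The condition $Ee^{A_\infty-\psi(A_\infty)}<\infty$ is sufficient on $\mathcal C$.*

**Corollary 2.**

1. *In each setting, $\liminf_{\varepsilon\to0}K(\varepsilon)<\infty$ is sufficient. So is the condition $K(\varepsilon)\le\frac v2\log\log(1/\varepsilon)$ for small $\varepsilon$, and the constant $v/2$ cannot be increased.*
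2. *Let $\psi(t)=\sqrt{2vt(\log\log t+b\log\log\log t)}$ for large $t$. Then $Ee^{A_\infty-\psi(A_\infty)}<\infty$ is sufficient if and only if $b\le3/2$.*
3. *For $p,q\ge0$, integrability of $\exp(\frac12\langle M^c\rangle_\infty+p[M^d]_\infty+q\langle M^d\rangle_\infty)$ is sufficient on $\mathcal M_a$ if and only if $(1+a)p+q\ge\alpha(a)$.*

Thus Theorem 1 strengthens both theorems of [16] for $a>-1$, as well as the theorem of [17]. The threshold can differ from the Brownian one, which corresponds to $v=2$. For example, $V_0(-\frac12)\approx1.57$ and $V_1(1)\approx1.29$.

The next theorem treats the endpoint $a=-1$. It also improves the predictable Lépingle–Mémin criterion with no additional assumption on $M$. Write $\log^-u=\max(-\log u,0)$.

**Theorem 3.**

**(a)** *Let $u(t)=e^tP(L^0_\infty\ge t)$. Then $Z$ is UI if $u$ grows at most polynomially and*

$$\int_e^\infty\frac{\log^-u(t)}{t\log^2t}\,dt=\infty .$$

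**(b)** *Let $A$ be either $L^0$ or $A^{-1,0}=\frac12\langle M^c\rangle+\langle M^d\rangle$. For nondecreasing $\varphi:[0,\infty)\to[0,\infty)$, the following are equivalent:*

1. $\displaystyle\int_e^\infty\frac{\varphi(t)}{t\log^2t}\,dt=\infty$.
2. *The condition $P(A_\infty>t)=O(e^{-t-\varphi(t)})$ is sufficient on $\mathcal M_{-1}$.*
3. *The condition $E\big[e^{A_\infty+\varphi(A_\infty)}/(1+A_\infty)\big]<\infty$ is sufficient on $\mathcal M_{-1}$.*

In particular, $E[e^{A_\infty}(1+A_\infty)^{-b}]<\infty$ is sufficient on $\mathcal M_{-1}$ exactly when $b<1$. The criteria of [9, 12, 16] are the case $b=0$. A tail $O(e^{-t}t^{-b})$ suffices for every $b>0$, whereas $O(e^{-t}(\log t)^{-b})$ suffices for no $b$.

Finally, when the jumps are unbounded, the optional Lépingle–Mémin criterion admits no relaxation of this kind.

**Proposition 4.** *If $\psi\ge0$ is nondecreasing and unbounded, then $E\exp(L^1_\infty-\psi(L^1_\infty))<\infty$ is not sufficient on $\mathcal M_0^d$.*

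**Methods.** Combining powers of $Z$ with Hölder's inequality goes back to [7, 9, 17]. We make the resulting inequality sharp to second order. We then sum it over the exponent against a measure of infinite mass. This is a variant of the method of mixtures of Robbins and Siegmund [14]; see [15] for a mixture proof of the classical integral test [3]. The examples in Section 5 replace the linear boundaries of [10, 16] by curved ones.

## 2. A submartingale

In all three settings,

$$A=\tfrac12\langle M^c\rangle+f_1*\mu+f_2*\nu .$$

In (S1) and (S2), $f_1=px^2$ and $f_2=qx^2$, where $p=\theta\beta(a)$ and $q=(1-\theta)\alpha(a)$. Thus $(1+a)p+q=\alpha(a)$. In (S3), $f_1=\theta g$ and $f_2=(1-\theta)h$. Put

$$\chi=(1+x)f_1+f_2,\qquad d=\chi-h,\qquad w=\frac{(1+x)\,(f_1-\log(1+x))^2}{\chi}.$$

The function $\chi/x^2$ extends to a smooth positive function on $(-1,\infty)$, so $w$ is smooth there. In (S1) and (S2), $d(a)=0$ and $w(a)=V_\theta(a)$. In (S3), $d\equiv0$ and $w=V_\theta$.

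For $\varepsilon,\lambda\in(0,1)$ set

$$\kappa=\lambda(1-\varepsilon),\qquad Y=Z^{1-\lambda}e^{\kappa A},\qquad \eta=(1-\varepsilon)f_1-\log(1+x).$$

With $e_2(z)=e^z-1-z$, define

$$\begin{aligned}\Phi(x)&=(1+x)e^{\lambda\eta}-1-(1-\lambda)x+\kappa f_2\\ &=(1+x)\,e_2(\lambda\eta)+\lambda(d-\varepsilon\chi).\end{aligned}\tag{2}$$

Taylor's formula gives

$$\Phi=\lambda d+\lambda\chi\Big[\frac\lambda2\big(w+O(\varepsilon)\big)-\varepsilon\Big],\tag{3}$$

uniformly for $\lambda\le4\varepsilon/v$ and $x$ in a compact subset of $(-1,\infty)$.

**Lemma 5.** *There are $C_0,\varepsilon_0>0$, depending only on the setting, with the following property. Let $M\in\mathcal C$, $\varepsilon<\varepsilon_0$, $K(\varepsilon)<\infty$ and $\lambda=\frac{2\varepsilon}v(1+C_0\varepsilon)$. Then $EY_\infty\ge1$.*

**Proof.** *Step 1. For every admissible jump size $x$,*

$$\Phi(x)\ge\tfrac12\lambda d(x)\ge0.\tag{4}$$

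In (S1) and (S2), since $\alpha'<0$, there is $c_0>0$ such that

$$\frac{d(x)}{\chi(x)}=1-\frac{\alpha(x)}{p(1+x)+q}\ge1-\frac{\alpha(x)}{\alpha(a)}\ge c_0\min(1,x-a),\qquad x\ge a.\tag{5}$$

Take $\varepsilon\le c_0/2$. If $x-a\ge2\varepsilon/c_0$, then $d\ge2\varepsilon\chi$, and (4) follows from (2). For the remaining $x\ge a$ we have $w(x)\ge v-O(\varepsilon)$. The bracket in (3) is then at least

$$\varepsilon\big[(1+C_0\varepsilon)(1-C\varepsilon)-1\big],$$

where $C$ does not depend on $C_0$ as long as $C_0\varepsilon\le1$. This is nonnegative for $C_0=2C$ and small $\varepsilon$.

In (S3) we have $w\ge v$ on $D$, so the same argument applies on any fixed compact part of $D$. Outside it we must show $e_2(\lambda\eta)\ge\lambda\varepsilon g$. For $\varepsilon\le\frac12$,

$$|\eta|\ge(1-\theta)g\quad(x>0),\qquad \eta\ge\theta g/2\quad(x<0).$$

Also $g\to\infty$ at both ends of $(-1,\infty)$. By the assumptions on $D$, there is therefore $c_1>0$ such that $|\eta|\ge c_1g$ and $c_1^2g\ge3$ on $D$ outside a fixed compact set. Since $e_2(z)\ge\frac13\min(z^2,|z|)$ and $\lambda\ge\varepsilon$, we get there

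$$e_2(\lambda\eta)\ge\tfrac13\lambda g\min(\lambda c_1^2g,\,c_1)\ge\lambda\varepsilon g\qquad\text{for }\varepsilon\le c_1/3 .$$

*Step 2. An inequality for predictable jump times.* Consider (S1) or (S2). Let $\xi$ be a centred random variable with values in $\{0\}\cup[a,\infty)$ and $k:=Ef_2(\xi)<\infty$. We claim that for small $\varepsilon$, uniformly in the law of $\xi$,

$$I:=E\big[(1+\xi)e^{\lambda\eta(\xi)}\big]\ge e^{-\kappa k}.\tag{6}$$

If $a\ge0$ then $\xi=0$, so assume $a<0$. Put $m=E\chi(\xi)\ge k$ and $b=Ed(\xi)$. If $m=\infty$, then $p>0$ and $E(\xi^+)^3=\infty$, so $I=\infty$. Assume $m<\infty$.

Jensen's inequality under the probability $(1+\xi)\,dP$ gives

$$\log I\ge\lambda E[(1+\xi)\eta(\xi)]=\lambda(b-\varepsilon m)-\kappa k .$$

On the other hand, (2) and (4) give $I\ge1-\kappa k+\lambda b/2$, while $e^{-\kappa k}\le1-\kappa k+\lambda^2m^2/2$. Hence (6) holds provided that

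$$b\ge\min(\varepsilon m,\lambda m^2).\tag{7}$$

Let $S=E[\chi(\xi);\xi\ge0]$. By (5), $b\ge c_0|a|S$. We have $\chi(x)\le(p+q)|x|$ for $-1<x<0$, and $\chi(x)\ge(p+q)x^2$ for $x\ge0$. Since $E\xi^-=E\xi^+$,

$$m\le S+(p+q)E\xi^+\le S+\sqrt{(p+q)S}.$$

Thus $S\ge\min\{m/2,\ m^2/(4(p+q))\}$. This proves (7) for small $\varepsilon$.

*Step 3. Conclusion.* For a finite stopping time $T$ and an event $F$, Hölder's inequality gives

$$E[Y_T;F]\le E[e^{(1-\varepsilon)A_\infty};F]^\lambda .$$

So $Y$ is of class (D), and in particular it is a special semimartingale. Since $Y$ and $Y_-$ are positive, $R=\int dY/Y_-$ is also special.

Let $J=\{(\omega,t):\nu(\omega;\{t\}\times\mathbb R)>0\}$. This set is a countable disjoint union of graphs of predictable times, and it is evanescent in (S3). Itô's formula gives

$$\begin{aligned}R={}&(1-\lambda)M+\tfrac12\lambda(\lambda-\varepsilon)\langle M^c\rangle+\kappa(1_{J^c}f_2)*\nu\\ &+\sum_{s\le\cdot}\big[(1+\Delta M_s)^{1-\lambda}e^{\kappa\Delta A_s}-1-(1-\lambda)\Delta M_s\big].\end{aligned}$$

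The sum has locally integrable variation because $R$ is special. Off $J$, the predictable finite-variation part of $R$ is

$$\tfrac12\lambda(\lambda-\varepsilon)\langle M^c\rangle+(1_{J^c}\Phi)*\nu .\tag{8}$$

The second term is nondecreasing by (4). So is the first, since either $v\le2$, whence $\lambda\ge\varepsilon$, or $M^c=0$.

Now let $T$ be one of the predictable times exhausting $J$. The conditional law of $\Delta M_T$ given $\mathcal F_{T-}$ is centred, and

$$\Delta A_T=f_1(\Delta M_T)+E[f_2(\Delta M_T)\mid\mathcal F_{T-}].$$

Applying (6) to this conditional law gives $E[\Delta R_T\mid\mathcal F_{T-}]\ge0$.

Hence the predictable finite-variation part of $R$ is nondecreasing. So $Y$ is a local submartingale of class (D), and $EY_\infty\ge Y_0=1$. ∎

## 3. A mixing lemma

**Lemma 6.** *Let $r:[0,\infty)\to[1,\infty)$ be continuous, with $\int_0^\infty re^{-r^2}ds=\infty$. Then there are $s_n\to\infty$ and $r_n\ge r(s_n)$ with $r_n^2\le s_n$ and $\sum_ne^{-r_n^2}=\infty$, such that*

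$$\sum_{n:\ 0<G(s_n)\le r_n^2}\big(e^{G(s_n)}-1\big)e^{-r_n^2}\le C\tag{9}$$

*for all functions $G(s)=xe^{-s}-te^{-2s}$ with $x\in\mathbb R$ and $t\ge0$. The constant $C$ is absolute.*

**Proof.** *Choice of the points.* We first arrange that $\sum e^{-r_n^2}=\infty$ and

$$|s_n-s_m|\ge|r_n-r_m|+\max(1/r_n,1/r_m)\qquad(n\ne m).\tag{10}$$

If $\liminf_{s\to\infty}r(s)<\infty$, take all $r_n$ equal to a large constant, and choose $s_n$ with $r(s_n)\le r_n$ and $s_{n+1}\ge s_n+1$.

Otherwise $r\to\infty$. Start with $F_1=[0,\infty)$. Let $s_n$ minimise $r$ on the closed set $F_n$, and put

$$r_n=r(s_n),\qquad O_n=\{s\in F_n:|s-s_n|<r(s)-r_n+1/r_n\},\qquad F_{n+1}=F_n\setminus O_n .$$

On $O_n$ we have $r(s)\ge r_n+(|s-s_n|-1/r_n)^+$. Since $ye^{-y^2}$ decreases on $[1,\infty)$,

$$\int_{O_n}re^{-r^2}ds\le2e^{-r_n^2}+2\int_{r_n}^\infty ye^{-y^2}dy=3e^{-r_n^2}.$$

So the procedure never terminates. The $r_n$ are nondecreasing, and (10) holds by construction. By (10), a bounded interval contains only finitely many $s_n$. Hence $s_n\to\infty$ and $r_n\to\infty$, and the $O_n$ cover $[0,\infty)$. It follows that $\sum e^{-r_n^2}=\infty$.

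In both cases, (10) implies that for every bounded interval $I$, and every set of indices with $s_n\in I$,

$$\sum 1/r_n\le|I|+\max 1/r_n .\tag{11}$$

For $j\ge1$, the indices with $s_n\in[j,j+1]$ and $r_n^2>s_n$ therefore contribute at most $2\sqrt je^{-j}$ to $\sum e^{-r_n^2}$. We discard all indices with $r_n^2>s_n$. The series still diverges.

*Proof of (9).* We may assume $x>0$. On $\{G>0\}$ put $z=te^{-s}/x\in[0,1)$ and $\Gamma=\sqrt G$. Then

$$G=xe^{-s}(1-z),\qquad |\Gamma'|=\Gamma\,\frac{|z-\frac12|}{1-z}\ge\Gamma\,|z-\tfrac12| .$$

We cover the indices in (9) by three groups, according to the position of $s_n$.

*(i) $\Gamma\le8$.* Each term is at most $CG(s_n)/r_n$. The set $\{\frac12<z<1\}$ has length at most $\log2$, so its contribution is bounded by (11). Where $z\le\frac12$, we have $G\le xe^{-s}\le2G\le128$. Applying (11) on successive unit intervals bounds this contribution by a geometric series.

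*(ii) $\Gamma>8$ and $|\Gamma'|<2$.* Here $|z-\frac12|<2/\Gamma<\frac14$, so $t>0$. With $G_0=x^2/(4t)$, we have $G=4G_0z(1-z)\in[\frac34G_0,G_0]$. These points therefore lie in an interval of length at most $C/\sqrt{G_0}$. Moreover $r_n\ge\Gamma(s_n)\ge\sqrt{3G_0/4}$. Monotonicity of $ye^{-y^2}$ bounds each term by $\sqrt{G_0}/r_n$. By (11), the sum is bounded.

*(iii) $|\Gamma'|\ge2$.* This set is described by the inequalities $G>0$ and $(G')^2\ge16G$, which are polynomial of degree at most four in $e^{-s}$. It is thus a union of a bounded number of intervals. Fix one of them, and put $b_n=r_n-\Gamma(s_n)\in[0,r_n]$. By (10), for $n\neq m$,

$$|b_n-b_m|\ge2|s_n-s_m|-|r_n-r_m|\ge|r_n-r_m|+\max(1/r_n,1/r_m).$$

List any finite set of these indices as $n_0,n_1,\dots$ in increasing order of $b_n$. For $i\le j$ we get $r_{n_i}\le r_{n_j}+b_{n_j}\le2r_{n_j}$. Summing the gaps gives $b_{n_j}\ge j/(2r_{n_j})$. Hence

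$$r_{n_j}^2-G(s_{n_j})\ge r_{n_j}b_{n_j}\ge j/2 .$$

The interval therefore contributes at most $\sum_{j\ge0}e^{-j/2}$. ∎

## 4. Sufficiency in Theorem 1

**Proof of (a).** The function $\sqrt{1+K}e^{-2K/v}$ is bounded. So (1) forces $K$ to be finite at arbitrarily small $\varepsilon$, and hence finite and continuous on $(0,1]$. Apply Lemma 6 with

$$r(s)^2=1+2K(e^{-s})/v,$$

and put $\varepsilon_n=e^{-s_n}$. Let $\delta=1-EZ_\infty$, and let $\pi=Z_\infty\cdot P$, a measure of mass $1-\delta$. On $\{Z_\infty>0\}$ define

$$G_n=\frac{2\varepsilon_n}{v}\big(A_\infty-\log Z_\infty-\varepsilon_nA_\infty\big).$$

For each $\omega$, this sequence has the form $G(s_n)$ of Lemma 6. For large $n$, Lemma 5 says that

$$\delta\le\int\big(e^{(1+C_0\varepsilon_n)G_n}-1\big)\,d\pi.\tag{12}$$

Put $N_n=v/(2\varepsilon_n)$. Then

$$\int e^{N_nG_n}d\pi\le Ee^{(1-\varepsilon_n)A_\infty}\le e^{N_n(r_n^2-1)}.$$

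Since $r_n^2\le\log(1/\varepsilon_n)$, it follows for large $n$ that

$$\int_{\{G_n>r_n^2\}}e^{2G_n}d\pi\le e^{2r_n^2-N_n}\longrightarrow0 .$$

For large $n$ we also have $C_0\varepsilon_nr_n^2\le1$. Comparing derivatives then gives $e^{(1+C_0\varepsilon_n)y}-1\le2e(e^y-1)$ for $0\le y\le r_n^2$. So (12) yields

$$\delta\le o(1)+2e\int(e^{G_n}-1)1_{\{0<G_n\le r_n^2\}}\,d\pi .$$

Suppose $\delta>0$. Then the last integral is at least $\delta/(4e)$ for large $n$. Multiply by $e^{-r_n^2}$ and sum over $n$. The sum is infinite, yet by (9) it is at most $C$. Hence $\delta=0$. ∎

**Proof of (b), 1 ⇒ 2 and 1 ⇒ 3.** Either hypothesis on $A_\infty$ gives

$$P(n-1<A_\infty\le n)\le Ce^{-n+\psi(n)},\qquad n\ge1 .$$

Fix $k>1/(1-\gamma)$ and let $\varepsilon$ be small. For $t\ge\varepsilon^{-k}$ we have $\psi(t)\le\varepsilon t/2$. For $t\le\varepsilon^{-k}$ we have $\psi(t)-\varepsilon t\le\rho(\varepsilon^{-k})^2/(4\varepsilon)$. Summing over $n$ gives

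$$Ee^{(1-\varepsilon)A_\infty}\le C\varepsilon^{-k}\exp\big(\rho(\varepsilon^{-k})^2/(4\varepsilon)\big).$$

Hence, for small $\varepsilon$,

$$K(\varepsilon)\le\tfrac14\rho(\varepsilon^{-k})^2+1.\tag{13}$$

Up to constant factors, $\sqrt{1+K}e^{-2K/v}$ equals $\sqrt{1+2K/v}\,e^{-2K/v}$, which decreases in $K$. So (13) and the substitution $t=\varepsilon^{-k}$ show that statement 1 implies (1). Now apply (a). ∎

## 5. Sharpness in Theorem 1

Assume that the integral in statement 1 converges. We construct one $M\in\mathcal C$ that satisfies both the tail bound and the moment bound, and whose exponential is not UI. This proves 2 ⇒ 1 and 3 ⇒ 1.

**The models.** Choose $M$ as follows.

* In (S1) or (S3) with $v=2$, take $M=\sqrt2\,W$, where $W$ is a Brownian motion.
* In (S2) with $a=0$, take $M_t=\int_0^te^{-s}(dN_s-2e^{2s}ds)$, where $N$ is a Poisson process of intensity $2e^{2s}$.
* Otherwise take $M_t=x_0(N_t-t)$, where $N$ is a standard Poisson process. Here $x_0=a$ in (S1) and (S2), and $x_0$ minimises $V_\theta$ on $D$ in (S3). Thus $x_0\ne0$, $d(x_0)=0$ and $w(x_0)=v$.

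We work on canonical path space with the right-continuous canonical filtration, and complete it under $P$ only at the end. There is a probability $Q$ with $dQ=Z_T\,dP$ on $\mathcal F_T\cap\{T<\infty\}$ for all stopping times $T$. It adds the drift $\sqrt2$ to $W$, or multiplies the intensity of $N$ by $1+e^{-s}$ or by $1+x_0$, respectively.

Put $X=A-\log Z$. In each model $X$ has bounded jumps, and $A_\infty=\infty$ almost surely under both $P$ and $Q$.

**Crossing a line.** Take $\lambda=\frac{2\varepsilon}v(1-C_1\varepsilon)$, with $C_1$ large and $\varepsilon$ small. In each model $J$ is empty, and the drift (8) is continuous and deterministic. It is bounded above, uniformly in time and in $\varepsilon$:

* In the first model, $\lambda\le\varepsilon$.
* In the second, $d(x)=O(x^3)$ and $w(x)=2+O(x)$ on $[0,1]$. So (3) gives $\Phi(x)\le Cx^3$, and $x^3*\nu_\infty=2$.
* In the third, (3) gives $\Phi(x_0)\le0$.

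Therefore $Y/Z=e^{\lambda(X-\varepsilon A)}$ is at most a constant times a nonnegative $Q$-supermartingale starting at 1. The maximal inequality gives, for $b>0$,

$$Q(\exists t:X_t>b+\varepsilon A_t)\le C\exp\Big(-\frac{2\varepsilon b}v(1-C_1\varepsilon)\Big).\tag{14}$$

**Crossing a curve.** Convergence of the integral forces $\rho\to\infty$. Put

$$\bar\rho=\min(\rho,\log(e+t)),\qquad\tilde\rho=\max(1,\bar\rho-1/\bar\rho),\qquad\tilde\psi(t)=\sqrt t\,\tilde\rho(t).$$

The function $\tilde\rho$ is nondecreasing. The integral converges for $\bar\rho$, and hence for $\tilde\rho$, since $\bar\rho^2-2\le\tilde\rho^2\le\bar\rho^2$ eventually. For large $t$,

$$\tilde\psi(t)\le\psi(t)-\sqrt t/\log(e+t).\tag{15}$$

Define $t_0=1$, $\rho_n=\tilde\rho(t_n)$ and $t_{n+1}=t_ne^{1/\rho_n}$. Then $t_n\to\infty$, and

$$\sum_{n\ge1}e^{-\rho_n^2/(2v)}\le\sum_{n\ge1}\int_{t_{n-1}}^{t_n}\tilde\rho\,e^{-\tilde\rho^2/(2v)}\frac{dt}t<\infty .$$

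Let $b_n+\varepsilon_nt$ be the chord of $\rho_n\sqrt t$ over $[t_n,t_{n+1}]$. It lies below $\tilde\psi$ on that interval. A direct computation gives

$$4b_n\varepsilon_n=\frac{\rho_n^2}{\cosh^2(1/(4\rho_n))}\ge\rho_n^2-\frac1{16},\qquad \varepsilon_n\rho_n^2\le\frac{\rho_n^3}{2\sqrt{t_n}}\to0 .$$

By (14), for large $n$ this line is crossed with $Q$-probability at most $Ce^{-\rho_n^2/(2v)}$. By Borel–Cantelli, $\sup_t(X_t-\tilde\psi(A_t))<\infty$ $Q$-almost surely. Choose $b>0$ such that

$$\tau=\inf\{t:X_t>b+\tilde\psi(A_t)\}$$

satisfies $Q(\tau=\infty)>0$.

**The counterexample.** We take $M^\tau\in\mathcal C$. Let $T_y=\inf\{t:A_t>y\}$. On $\{T_y\le\tau\}$ we have $X_{T_y}\le\tilde\psi(y)+C$, since $X$ has bounded jumps. Hence

$$P(A_\tau>y)\le P(T_y\le\tau)=E_Q\big[e^{X_{T_y}-A_{T_y}};T_y\le\tau\big]\le Ce^{-y+\tilde\psi(y)}.$$

By (15), this gives the required tail bound. It also gives

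$$Ee^{A_\tau-\psi(A_\tau)}\le1+C\sum_{n\ge0}e^{\tilde\psi(n)-\psi(n)}<\infty .$$

However, $P(T_y\le\tau)\to0$ as $y\to\infty$, while

$$E[Z^\tau_{T_y};T_y\le\tau]=Q(T_y\le\tau)\ge Q(\tau=\infty)>0 .$$

So $Z^\tau$ is not UI. This completes the proof of Theorem 1. ∎

**Proof of Corollary 2.** We have $K(\varepsilon')\le2K(\varepsilon)$ for $\varepsilon'\in[\varepsilon,2\varepsilon]$. So $\liminf K<\infty$ implies (1). The bound $K\le\frac v2\log\log(1/\varepsilon)$ also implies (1). For optimality of $v/2$, use the counterexample for $\rho^2=2v'\log\log t$ with any $v'>v$, together with (13).

Statement 2 follows by evaluating the integral in Theorem 1(b).

In statement 3, if $(1+a)p+q\ge\alpha(a)$, the exponent dominates some $A^{a,\theta}_\infty$. Otherwise, on $\mathcal M_a^d$ it equals $(1-\varepsilon)A^{a,\theta}_\infty$ for some $\theta$ and some $\varepsilon\in(0,1]$. The counterexample for (S2) has $K(\varepsilon)<\infty$. ∎

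## 6. Proof of Theorem 3

### 6.1 Part (a)

Write $B=L^0$. The growth assumption gives $B_\infty<\infty$ almost surely, and $E[e^{B_\infty}(e+B_\infty)^{-k}]<\infty$ for some $k>0$.

We use the classical entropy bound. If $S$ is a finite stopping time and $B_S$ is bounded, then

$$EZ_S=1,\qquad E[Z_S\log Z_S]\le E\int_0^SZ_-\,dB=E[Z_SB_S].\tag{16}$$

Indeed, $Z^S$ is UI by [9], which gives both equalities because $B$ is predictable. By Itô's formula, $Z\log Z-\int Z_-dB$ is a local martingale when stopped at $\inf\{s:Z_s<1/n\}$. Localisation and Fatou's lemma give the inequality.

Suppose $\delta=1-EZ_\infty>0$, and fix $t\ge e$. The time $\inf\{s:B_s\ge t\}$ is predictable and positive. Announce it by finite stopping times $S_n$, so that $B_{S_n}\le B_\infty\wedge t$. By (16), the sequence $Z_{S_n}$ is uniformly integrable, and its limit $\hat Z$ satisfies

$$E\hat Z=1,\qquad E[\hat Z\log\hat Z]\le E[\hat Z(B_\infty\wedge t)].\tag{17}$$

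On $F=\{B_\infty<t\}$ we have $\hat Z=Z_\infty$. Hence $E[\hat Z;F^c]\ge\delta$, and in particular $u(t)>0$. Define

$$\Theta=\big(B_\infty-k\log(e+B_\infty)\big)1_F+\big(t-\log u(t)\big)1_{F^c}.$$

Then $Ee^\Theta\le C$, uniformly in $t$. The inequality $z(\Theta-\log z)\le e^\Theta$ and (17) give $E[\hat Z(\Theta-B_\infty\wedge t)]\le C$. Therefore

$$\delta\log^-u(t)\le C+k\,E[Z_\infty\log(e+B_\infty);B_\infty<t].$$

Integrate against $dt/(t\log^2t)$ over $[e,\infty)$. By Fubini's theorem,

$$\delta\int_e^\infty\frac{\log^-u(t)}{t\log^2t}\,dt\le C+k\,E\Big[Z_\infty\frac{\log(e+B_\infty)}{\log(e\vee B_\infty)}\Big]\le C+2k .$$

This contradicts the hypothesis. ∎

### 6.2 Part (b): sufficiency

Since $L^0\le A$, the implication 1 ⇒ 2 follows at once from (a).

For 1 ⇒ 3, note that statement 1 is equivalent to $\sum_j\varphi(2^j)/j^2=\infty$. The function $e^x/(1+x)$ is increasing on $[0,\infty)$. So the moment condition gives $u(t)\le C(1+t)$, and

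$$\int_{2^j}^{2^{j+1}}u(t)\,dt\le E\big[e^{A_\infty\wedge2^{j+1}};A_\infty\ge2^j\big]\le C2^je^{-\varphi(2^j)}.$$

By Jensen's inequality, the average of $\log^-u$ over $[2^j,2^{j+1}]$ is at least $\varphi(2^j)-C$. Hence the integral in (a) diverges. ∎

### 6.3 Part (b): sharpness

Assume that the integral in statement 1 converges. Put

$$d_j=\varphi(2^{j+2})-\varphi(2^{j+1})+2^{-j}.$$

Summation by parts gives $\sum_jd_j/j<\infty$.

Take a Brownian motion $W$, a standard Poisson process $N$, and $\mathcal F_0$-measurable variables $\xi_j$ uniform on $[2^j,2^j+2^{j-1}]$, all independent. Put $U_t=2t-\sqrt2W_t$. Let $j_0\ge3$ be a large integer, chosen below.

For $j\ge j_0$, *trial $j$* starts at time $\xi_j$. It ends when $U-U_{\xi_j}$ leaves $(-d_j,j/4)$, or after $2^{j/2}$ units of time, whichever comes first. It *succeeds* if it ends at $-d_j$, and otherwise it *fails*. Trial $j$ takes place within $[2^j,2^{j+1})$.

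Let $H$ be the predictable indicator that a trial is running. Let $\tau$ be the end of the first failed trial. Let $\zeta$ be the first jump time of $N$ at which $H=0$, and put $\sigma=\tau\wedge\zeta$. Define

$$M_t=\sqrt2\int_0^{t\wedge\sigma}H\,dW-\int_0^{t\wedge\sigma}(1-H_s)(dN_s-ds).$$

The only possible jump has size $-1$, and $L^0_t=A^{-1,0}_t=t\wedge\sigma$. So $A_\infty=\sigma$ for both choices of $A$.

Put $X=\int H\,dU$ and $\Lambda=\mathcal E(\sqrt2\int H\,dW)$. On $\{t<\sigma\}$,

$$Z_t=\Lambda_t\exp\int_0^t(1-H_s)\,ds=e^{t-X_t}.$$

Given $W$ and $(\xi_j)$, the event $\{\zeta>t\}$ has probability $\exp(-\int_0^t(1-H_s)ds)$. Fix $t$, choose a power of two $n>t$, and let $Q=\Lambda_n\cdot P$. Then

$$E[Z_t;\sigma>t]=Q(\tau>t),\qquad e^tP(\sigma>t)=E_Q[e^{X_t};\tau>t].\tag{18}$$

Under $Q$ the $\xi_j$ keep their laws. During each trial before time $n$, the process $U$ moves as a driftless Brownian motion with variance rate 2. Such a motion leaves $(-d_j,j/4)$ at the top with probability at most $4d_j/j$, and its mean exit time is $jd_j/8$. So trial $j$ fails with $Q$-probability at most

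$$4d_j/j+2^{-j/2}jd_j/8\le Cd_j/j .$$

Choose $j_0$ so that these bounds sum to at most $\frac12$ over $j\ge j_0$. By (18),

$$E[Z_t;\sigma>t]\ge\tfrac12\qquad\text{for all }t.\tag{19}$$

Now let $t\in[2^j,2^{j+1})$ with $j\ge j_0$. On $\{\tau>t\}$, all trials before trial $j$ have succeeded. They contribute to $X_t$ the amount

$$-\sum_{j_0\le i<j}d_i\le-\varphi(t)+\varphi(2^{j_0+1}).$$

Trial $j$ contributes at most $j/4$. Its contribution is positive only if it is running at time $t$. This requires $\xi_j\in[t-2^{j/2},t]$, which has probability at most $2^{1-j/2}$. Since $e^{1/4}<\sqrt2$, (18) gives

$$e^tP(\sigma>t)\le Ce^{-\varphi(t)}\big(1+e^{j/4}2^{1-j/2}\big)\le Ce^{-\varphi(t)}.$$

So the tail condition holds. In particular $P(\sigma>t)\to0$, and (19) shows that $Z$ is not UI. This proves 2 ⇒ 1.

For 3 ⇒ 1, apply the construction to $\tilde\varphi(t)=\varphi(t+1)+2\log\log(e+t)$, whose integral also converges. The resulting example satisfies

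$$E\frac{e^{\sigma+\varphi(\sigma)}}{1+\sigma}\le C+\sum_{n\ge0}P(\sigma>n)\frac{e^{n+1+\varphi(n+1)}}{1+n}\le C+\sum_{n\ge0}\frac{C}{(1+n)\log^2(e+n)}<\infty .\qquad∎$$

## 7. Proof of Proposition 4

Choose $x_n\ge2n$ so large that $\sum_nn!\,e^{-\psi(g(x_n))}<\infty$. We build $M$ in consecutive stages.

In stage $n$, run an independent exponential clock of rate $1/(1+x_n)$, and let $M$ decrease at rate $x_n/(1+x_n)$. If the clock rings within $n$ units of time, $M$ jumps by $x_n$ and stage $n+1$ begins. Otherwise $M$ stops for good after these $n$ units.

Let $\mathcal N$ be the last stage. Then

$$P(\mathcal N>n)\le\prod_{j\le n}\frac j{1+x_j}.$$

So $\mathcal N<\infty$ almost surely, and $M\in\mathcal M_0^d$. We have $L^1_\infty=\sum_{j<\mathcal N}g(x_j)$, and $e^{g(x)}\le1+x$ for $x\ge0$. Hence

$$Ee^{L^1_\infty-\psi(L^1_\infty)}\le1+\sum_{n\ge1}n!\,e^{-\psi(g(x_n))}<\infty .$$

Consider the factor by which stage $j$ multiplies $Z$. Its expectation on the event that the clock rings in time is $\int_0^je^{-s}ds=1-e^{-j}$. Its expectation on the complementary event is $e^{-j}$. Therefore

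$$EZ_\infty=\sum_{n\ge1}e^{-n}\prod_{j<n}(1-e^{-j})=1-\prod_{j\ge1}(1-e^{-j})<1 .\qquad∎$$
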